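# Stable pure quartic light bullets of arbitrary energy, and the sharp energy ceiling for bullets at rest

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-dimensional Kerr solitons in parabolic-index waveguides with pure dispersion of any even order, working with the full wave equation. We prove that stable ground states exist at every energy below the ground-state existence threshold. For pure quartic bullets at rest this threshold lies between 13.3 and 16.6, which is above the quadratic threshold and below the variational prediction 18.3. Over all dispersion orders, its least upper bound is an explicit constant, 26.75. Moving bullets have no such ceiling: pure quartic dispersion supports an orbitally stable light bullet of every energy.

---

Spatiotemporal solitons (STSs), or light bullets, are pulses in which nonlinearity holds off diffraction and dispersion at once [1,2]. In a uniform Kerr medium they are unstable to wave collapse. A basic measure of any stabilizing mechanism is how much energy a stable bullet can carry.

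One such mechanism is the parabolic index profile of a graded-index (GRIN) waveguide [3,4]. For quadratic dispersion, Bellazzini *et al.* proved stability at sufficiently small energy [5], and later work established uniqueness and stability properties in limiting regimes [6]. Recent studies of GRIN bullets at finite energy rely on the Vakhitov–Kolokolov criterion and on numerics [7].

Pure quartic and higher even-order dispersion can be realized experimentally [8]. Such dispersion breaks Galilean invariance, as Widjaja *et al.* showed for temporal solitons [9]. Parra-Rivas *et al.* [10] combined quartic dispersion with a GRIN profile. Their Ritz approximation predicts stable STSs up to a fold at energy $E_f=18.3$, against 9.55 in the quadratic case. Their simulations support a wider stability range, but show collapse before the fold.

In this letter, we prove the quartic advantage without approximation and show that the Ritz fold overestimates the true threshold. We determine exactly how much can be gained by raising the dispersion order. We then show that the same quartic equation has stable moving bullets of unlimited energy. The stability argument adapts Shatah's use of the least action [11], together with the relation between action and ground-state norm developed by Dovetta, Serra, Tilli and De Coster *et al.* [12]. No simulations are used.

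For a guiding, self-focusing medium with anomalous dispersion of order $2m$, the normalized envelope obeys

$$
i\partial_z u=hu+(-i\partial_t)^{2m}u-|u|^2u,\qquad h=\tfrac12\left(-\nabla_\perp^2+r^2\right),\tag{1}
$$

with $r^2=x^2+y^2$. For $m=2$ this is the equation generated by the Hamiltonian of Ref. [10] with $d_4=\nu=-\rho=1$. For $m=1$, Refs. [4,10] use $\frac12\partial_t^2$, so their quadratic energies must be multiplied by $\sqrt2$. Our convention thus favors the quadratic case. Throughout, $\theta=1/(2m)$, and $\|\cdot\|$ is the $L^2$ norm.

To include moving pulses, we substitute

$$
u\to e^{i\Omega t-i\Omega^{2m}z}\,u(x,y,t-2m\Omega^{2m-1}z,z),
$$

where $\Omega$ is a frequency detuning. Equation (1) becomes $i\partial_zu=Lu-|u|^2u$, with

$$
L=h+D(-i\partial_t),\qquad D(\omega)=(\Omega+\omega)^{2m}-\Omega^{2m}-2m\Omega^{2m-1}\omega\ge0.\tag{2}
$$

Bullets at rest have $\Omega=0$. Since $h\ge1$, the form $\|u\|_X^2=\langle u,Lu\rangle$ defines a space $X\subset H^1(\mathbb R^3)$, whose norms for different $\Omega$ are equivalent. The energy, nonlinear term and Hamiltonian are

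$$
E=\|u\|^2,\qquad N=\tfrac12\|u\|_4^4,\qquad H=\langle u,Lu\rangle-N.\tag{3}
$$

The standard energy method [13] gives, for each input in $X$, a solution that is continuous in $X$, conserves $E$ and $H$, and continues as long as $\|u\|_X$ stays bounded. The uniqueness required by that method follows from Duhamel's formula and Gronwall's lemma. Indeed, Mehler's formula and van der Corput's lemma bound $e^{-izL}:L^{4/3}\to L^4$ by the integrable function $C|z|^{-(1+\theta)/2}$ for $|z|\le1$.

A steady state $ve^{i\kappa z}$ solves $(L+\kappa)v=|v|^2v$. For $\kappa>-1$, the least action is

$$
d(\kappa)=\inf_{u\ne0}\frac{Q_\kappa[u]^2}{4N[u]}>0,\qquad Q_\kappa[u]=\langle u,(L+\kappa)u\rangle.\tag{4}
$$

A *ground state*, or fundamental STS, is a minimizer scaled so that $Q_\kappa=2N=2d$. It solves the steady-state equation. We denote by $E_m^*(\Omega)$ the supremum of the energies of all ground states, and write $E_m^*=E_m^*(0)$. This is the exact counterpart of the Ritz fold.

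As in Ref. [14], a set of STSs is *stable* if every input sufficiently close to it in $X$ propagates for all $z$ and stays as close to it as we wish. No symmetry is imposed on the perturbations. We will prove four statements.

**(A)** The thresholds at rest satisfy

$$
E_1^*<13.2,\qquad 13.3<E_2^*<16.6,\qquad E_4^*>16.8.\tag{5}
$$

**(B)** For every $m$ we have $E_m^*<E_\infty$, and

$$
\lim_{m\to\infty}E_m^*=E_\infty\equiv\frac{\pi P_c}{\gamma}\approx26.75.\tag{6}
$$

**(C)** For all $m$ and $\Omega$, and every $0<E<E_m^*(\Omega)$, there is a nonempty stable set $\mathcal G_E$ of ground states of energy $E$. It is compact up to time shifts.

**(D)** For $m\ge2$,

$$
E_m^*(\Omega)\ge\sqrt{2m}\,P_c|\Omega|^{m-1},\qquad
\lim_{|\Omega|\to\infty}\frac{E_m^*(\Omega)}{|\Omega|^{m-1}}=\sqrt{m(2m-1)}\,E_1^*.\tag{7}
$$

Moreover, for any $E>0$ and all sufficiently large $|\Omega|$, the set $\mathcal G_E$ can be taken to be a single STS, up to phase and time shifts.

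Here $P_c\approx5.8504$ is the Townes power. It is the sharp constant in the planar inequality [15]

$$
P_c\|\phi\|_4^4\le\|\nabla_\perp\phi\|^2\|\phi\|^2.
$$

The number $\gamma\approx0.68698$ is the Garsia–Rodemich–Rumsey constant [16], the maximum of $\|g*g\|^2$ over functions with $\|g\|=1$ supported in a unit interval. Equivalently, $\|f\|_4^4\le(\gamma/\pi)\|f\|^4$ is sharp for pulses $f(t)$ with spectrum in $[-1,1]$.

We begin with the existence of ground states, which follows from a compactness property:

*If $Q_\kappa[u_n]\to2d(\kappa)$ and $N[u_n]\to d(\kappa)$, then after time shifts a subsequence converges in $X$ to a ground state.*

To see this, sum the Sobolev inequality over the slabs $\Sigma_j=\{j<t<j+1\}$ to get

$$
\|u\|_4^4\le C\|u\|_X^2\sup_j\|u\|^2_{L^4(\Sigma_j)}.
$$

The trap makes the restriction $X\to L^4(\Sigma_0)$ compact, so a shifted subsequence has a weak limit $v\neq0$. Write $N[v]=\tau d$, with $0<\tau\le1$. The Brezis–Lieb lemma [17] gives $N[u_n-v]\to(1-\tau)d$. Hence, by Eq. (4),

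$$
2d=Q_\kappa[v]+\lim Q_\kappa[u_n-v]\ge2d\left(\sqrt\tau+\sqrt{1-\tau}\right).
$$

This forces $\tau=1$ and $Q_\kappa[u_n-v]\to0$, as claimed.

Because minimizers exist, $d$ is strictly increasing. Also, $\sqrt d$ is an infimum of affine functions of $\kappa$, so it is concave and locally Lipschitz. Using a ground state $v$ at $\kappa$ as a trial function at $\kappa'$ gives

$$
\sqrt{d(\kappa')}\le\sqrt{d(\kappa)}+\frac{E[v]\,(\kappa'-\kappa)}{2\sqrt{d(\kappa)}}.\tag{8}
$$

Thus $E[v]$ is at most the left derivative of $d$, and equals $d'(\kappa)$ wherever that derivative exists. It follows that

$$
E_m^*(\Omega)=\sup_{\kappa_1<\kappa_2}\frac{d(\kappa_2)-d(\kappa_1)}{\kappa_2-\kappa_1}.\tag{9}
$$

With $\epsilon=\kappa+1$, we also have

$$
\tfrac12\epsilon E[v]\le d(\kappa)\le C\min\left(\epsilon^{3/2},\epsilon^{1-\theta}\right).\tag{10}
$$

The first inequality follows from $L\ge1$. For the second, insert in Eq. (4) a Gaussian whose radius and duration are $(1,\epsilon^{-1/2})$ if $\epsilon\le1$, and $(\epsilon^{-1/2},\epsilon^{-\theta})$ otherwise. The constant $C$ depends only on $m$ and on a bound for the coefficients of $D$. In particular, the threshold is finite, and we may allow $\kappa_1=-1$ in Eq. (9), with $d(-1)=0$.

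We now set $\Omega=0$ and turn the Ritz method into an upper bound on the energy. Define

$$
T=\tfrac12\|\nabla_\perp u\|^2,\qquad V=\tfrac12\|ru\|^2,\qquad W=\|\partial_t^mu\|^2,
$$

so that $Q_\kappa=T+V+W+\kappa E$. A trial function $w=\phi(x,y)f(t)$ has three scale-invariant shape constants:

$$
P=\frac{\|\nabla_\perp\phi\|^2\|\phi\|^2}{\|\phi\|_4^4},\qquad
1+2\delta=\frac{\|\nabla_\perp\phi\|^2\|r\phi\|^2}{\|\phi\|^4},\qquad
K=\frac{\|f\|_4^4}{\|f\|^{4-2\theta}\|f^{(m)}\|^{2\theta}}.
$$

In terms of these constants,

$$
V_w=(1+2\delta)\frac{E_w^2}{4T_w},\qquad N_w=\frac KP\,E_wT_w\left(\frac{W_w}{E_w}\right)^{\theta}.\tag{11}
$$

Consider an exact ground state. The quotient (4) is stationary under transverse and temporal dilations, which gives $T-V=N$ and $W=\theta N$. Define $q\in(0,1)$ by $E/N=2\sqrt q/(1-q)$. The uncertainty relation $4TV\ge E^2$ then yields

$$
T+V\ge\sqrt{N^2+E^2}=N\,\frac{1+q}{1-q}.
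$$

Choose the amplitude and the two widths of $w$ so that $E_w=E$, $W_w=W$ and $T_w=N/(1-q)$. Then $V_w=(1+2\delta)Nq/(1-q)$, and comparison with the ground-state value $Q_\kappa=2N$ gives

$$
0<Q_\kappa[w]\le2N\left(1+\frac{\delta q}{1-q}\right).
$$

Minimality requires $4NN_w\le Q_\kappa[w]^2$. By Eq. (11), this reads

$$
E\le\frac PK(4m)^\theta q^{\theta/2}(1-q)^{1-\theta}\left(1+\frac{\delta q}{1-q}\right)^2.\tag{12}
$$

A Gaussian $\phi$ has $P=2\pi$ and $\delta=0$. With $f=\operatorname{sech}t$, $m=2$ and $q=a^4$, the right-hand side is then exactly the Ritz curve $E(a)$ of Ref. [10]. The Ritz fold is therefore a rigorous upper bound.

Since $q$ does not depend on the trial function, we can do better. For $0\le\xi\le1$ we have $(1+\delta\xi)^2\le e^{2\delta\xi}\le(1+\xi)^{3\delta}$. Taking $\xi=q/(1-q)$ gives

$$
E\le\frac PK(4m)^\theta q^{\theta/2}(1-q)^{1-\theta-3\delta}\qquad\text{for }q\le\tfrac12.\tag{13}
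$$

We use $\phi=(1+r^2)^{-4}$, which has $P=40\pi/21$ and $\delta=1/54$. The right-hand side of Eq. (13) is then largest at $q=9/(34m-9)$. For $q>1/2$ we use Eq. (12) with a Gaussian $\phi$, which is decreasing in $q$ on that range. The larger of the two resulting values bounds $E_m^*$.

A lower bound must hold for all fields, and we derive it for any $\Omega$. Let $\hat u$ be the unitary Fourier transform in $t$, and define a one-dimensional pulse $F$ by $\hat F(\omega)=\|\hat u(\cdot,\omega)\|_{L^4(\mathbb R^2)}$. Writing $\|u\|_4^4$ as a four-wave-mixing integral and applying Hölder's inequality in $(x,y)$ gives $\|u\|_4\le\|F\|_4$.

For $0\le s<1$, the uncertainty relation gives

$$
\tfrac12s^2\|\nabla_\perp\phi\|^2+\tfrac12\|r\phi\|^2\ge s\|\phi\|^2,
$$

so that $h\ge-\frac12(1-s^2)\nabla_\perp^2+s$. Suppose $\kappa+s>0$. At each frequency, the arithmetic–geometric mean inequality and the definition of $P_c$ then give

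$$
Q_\kappa[u]\ge\int p\,\hat F^2d\omega,\qquad p(\omega)^2=2P_c(1-s^2)\left[\kappa+s+D(\omega)\right].\tag{14}
$$

Next we combine Beckner's sharp Hausdorff–Young inequality with Hölder's inequality, as Nasibov did for Sobolev constants [18]:

$$
\|F\|_4^4\le\frac{2}{3\sqrt3\,\pi}\|\hat F\|_{4/3}^4\le\frac{2}{3\sqrt3\,\pi}\left(\int p\,\hat F^2d\omega\right)^2\int\frac{d\omega}{p^2}.\tag{15}
$$

Consequently,

$$
d(\kappa)\ge\frac{3\sqrt3\,\pi}{2}P_c(1-s^2)\left[\int\frac{d\omega}{\kappa+s+D(\omega)}\right]^{-1}.\tag{16}
$$

At rest, the integral equals $\pi(\kappa+s)^{\theta-1}/(m\sin\pi\theta)$. For $0<s<1$, set

$$
n=\frac{1-s^2}{2s},\qquad\kappa_s=(1-\theta)n-s,\qquad\Gamma_s=(1-s^2)\,n^{1-\theta}.
$$

A trial function with Gaussian $\phi$, $E_w=1$, $T_w=1/(2s)$ and $W_w=\theta n$ has $Q_{\kappa_s}[w]=2n$. Together with Eq. (16), it gives $C_-\Gamma_s\le d(\kappa_s)\le C_+\Gamma_s$, where

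$$
C_-=\frac{3\sqrt3}{2}mP_c(1-\theta)^{1-\theta}\sin\pi\theta,\qquad C_+=\frac{2\pi}{K}(2m)^\theta.
$$

Equation (9) now yields

$$
E_m^*\ge\frac{C_-\Gamma_{s_2}-C_+\Gamma_{s_1}}{\kappa_{s_2}-\kappa_{s_1}}\qquad\text{for }s_2<s_1.\tag{17}
$$

For $m=1$ we take $f=\operatorname{sech}t$, with $K=1/\sqrt3$. For $m\ge2$ we take a Gaussian, with $K=\pi^{-1/2}[(2m-1)!!]^{-\theta}$. Table I lists the resulting bounds and proves (A). For instance, in the quartic case Eq. (17) gives $(32.06-4.96)/2.027>13.3$, while the maximum of Eq. (13) is $16.54$.

| Order $2m$ | $K$ | $C_-$ | $C_+$ | $(s_1,s_2)$ | Lower bound | Upper bound |
|---|---|---|---|---|---|---|
| 2 | 0.5774 | – | – | – | – | 13.2 |
| 4 | 0.4287 | 17.32 | 20.73 | (0.7, 0.2) | 13.3 | 16.6 |
| 6 | 0.3593 | 19.58 | 23.58 | (0.6, 0.15) | 15.5 | 19.2 |
| 8 | 0.3153 | 20.70 | 25.84 | (0.6, 0.1) | 16.8 | 21.5 |

*Table I. Bounds on $E_m^*$ from Eqs. (12), (13) and (17), rounded outward.*

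In the units of Ref. [10], the quadratic threshold is below 9.4. Its numerical value, known from the equivalent condensate problem, is about 8.5 [19], or 12.0 in our units. Table I also shows that no quartic ground state at rest has $E\ge16.6$. The last part of the Ritz branch therefore has no exact ground-state counterpart, which is consistent with the early collapse reported in Ref. [10].

How much can be gained by raising the order further? For any fixed $f$ with unbounded spectrum, $K\to0$ as $m\to\infty$, so the Ritz fold diverges. Statement (B) says that the true threshold saturates instead.

To prove the ceiling, take $f$ with spectrum in $[-1,1]$, with $\|f\|=1$ and $\|f\|_4^4=\gamma/\pi$. Symmetric decreasing rearrangement of $|\hat f|$ does not decrease $\|f\|_4$ [20], so we may assume that $\hat f\ge0$ is even and nonincreasing in $|\omega|$. Chebyshev's integral inequality gives $\|f^{(m)}\|^2\le1/(2m+1)$, and hence $K\ge(2m+1)^\theta\gamma/\pi$. Using $2\sqrt{q(1-q)}\le1$ in Eq. (13), we find

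$$
E\le\frac{\pi P}{\gamma}\left(\frac{2m}{2m+1}\right)^\theta(1-q)^{1-3\theta/2-3\delta}.\tag{18}
$$

This holds for $q\le1/2$, and for all $q$ when $\delta=0$. Let $m\ge2$, so that $1-3\theta/2\ge5/8$.

For $q\le1/2$, choose the Townes profile $R$. It has $P=P_c$ and $1+2\delta=\|rR\|^2/\|R\|^2\approx1.19$ [21], so the last exponent in Eq. (18) is positive. For $q>1/2$, choose a Gaussian, for which $P(1-q)^{5/8}<4.1<P_c$. In both cases $E\le[2m/(2m+1)]^\theta E_\infty$. Hence $E_m^*<E_\infty$, and Table I covers $m=1$.

To show that the ceiling is approached, fix $\kappa>0$ and put $s=0$ in Eq. (14). Split $F=F_<+F_>$ at $|\omega|=1$. The definition of $\gamma$ controls $F_<$, and Eq. (15) restricted to $|\omega|>1$ controls $F_>$:

$$
\|F_<\|_4^4\le\frac{\gamma\,Q_\kappa^2}{2\pi P_c\kappa},\qquad
\|F_>\|_4^4\le CQ_\kappa^2\int_{|\omega|>1}\frac{d\omega}{\omega^{2m}}=\frac{2CQ_\kappa^2}{2m-1}.
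$$

Here $C$ is an absolute constant. The triangle inequality gives $\liminf_{m\to\infty}d(\kappa)\ge\kappa E_\infty$. By Eq. (9) with $\kappa_1=-1$, we get $\liminf E_m^*\ge E_\infty\kappa/(\kappa+1)$. Letting $\kappa\to\infty$ completes the proof of (B).

We next prove the stability statement (C), for arbitrary $\Omega$. Fix $0<E<E_m^*(\Omega)$ and choose $\kappa_*$ at which some ground state has energy greater than $E$. Consider

$$
\psi(\kappa)=d(\kappa)-E\kappa\qquad\text{on }[-1,\kappa_*].
$$

By Eq. (10), $\psi(\kappa)<\psi(-1)$ just to the right of $-1$. By Eq. (8), $\psi(\kappa)<\psi(\kappa_*)$ just to the left of $\kappa_*$. The minimum value $\psi_0$ is therefore attained on a compact set $I\subset(-1,\kappa_*)$.

Let $\mathcal G_E$ consist of all ground states with $\kappa\in I$. For such a state, Eq. (8) applied on both sides of $\kappa$ forces $E[v]=E$. It follows that $H[v]=\psi_0$.

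For any field with $N[u]\le d(\kappa_*)$, define $k\in[-1,\kappa_*]$ by $d(k)=N[u]$. Equation (4) gives $Q_k[u]\ge2d(k)$, that is,

$$
H[u]\ge d(k)-kE[u].\tag{19}
$$

Now take solutions $u_n$ whose inputs approach $\mathcal G_E$. Their conserved quantities satisfy $E[u_n]\to E$ and $H[u_n]\to\psi_0$. For large $n$, they start with $N[u_n]<d(\kappa_*)$. If $N[u_n]$ ever reached $d(\kappa_*)$, Eq. (19) would give $H[u_n]\ge\psi(\kappa_*)-o(1)$. This is impossible for large $n$, since $\psi(\kappa_*)>\psi_0$. Hence $\|u_n\|_X^2=H+N$ stays bounded, and there is no collapse.

At arbitrary distances $z_n$, Eq. (19) gives $\psi(k_n)\le\psi_0+o(1)$. Along a subsequence, therefore, $k_n\to\kappa\in I$. Then

$$
N[u_n(z_n)]\to d(\kappa),\qquad Q_\kappa[u_n(z_n)]=H+N+\kappa E[u_n]\to2d(\kappa).
$$

By the compactness property, a shifted subsequence of $u_n(z_n)$ converges to a member of $\mathcal G_E$. No such sequence can thus stay a fixed distance away from $\mathcal G_E$, which proves stability. The same argument applied to sequences in $\mathcal G_E$ proves compactness, and (C) follows.

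Finally, we turn to moving bullets. For $m=1$, Eq. (2) gives $D=\omega^2$ for every $\Omega$, so motion gains nothing. For $m\ge2$, Bernoulli's inequality $\xi^{2m}\ge1+m(\xi^2-1)$, with $\xi=1+\omega/\Omega$, gives

$$
D(\omega)\ge m\,\Omega^{2m-2}\omega^2.\tag{20}
$$

Inserting this in Eq. (16) with $\kappa=s=1/3$ yields

$$
d(1/3)\ge\tfrac43\sqrt{2m}\,P_c|\Omega|^{m-1}.
$$

Equation (9) with $\kappa_1=-1$ then proves the inequality in Eq. (7). In particular, stable pure quartic STSs exist whenever $0<E<11.7\,|\Omega|$.

For the limit in Eq. (7), put $b=\sqrt{m(2m-1)}\,|\Omega|^{m-1}$ and measure time in units of $b$. This divides $E$ and $d$ by $b$ and replaces $D(\omega)$ by $D(\omega/b)$. As $|\Omega|\to\infty$, this polynomial tends coefficientwise to $\omega^2$, and by Eq. (20) it stays above $\omega^2/(2m-1)$.

Hence $(L+\kappa)^{-1}$ converges in $L^2$ operator norm to its quadratic counterpart, while remaining bounded from $H^{-1}$ to $H^1$. By interpolation it converges in norm from $H^{-3/4}$ to $H^{3/4}$, and thus from $L^{4/3}$ to $L^4$. Its norm between the last two spaces is $(2d)^{-1/2}$. The rescaled action therefore converges to the quadratic one, locally uniformly in $\kappa$.

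Equation (9) now gives $\liminf E_m^*(\Omega)/b\ge E_1^*$. Conversely, suppose that a sequence of rescaled ground-state energies tends to $\bar E>0$. By Eq. (10), $\bar E$ is finite and the corresponding $\kappa$ stay in a compact subset of $(-1,\infty)$. Passing to the limit in Eq. (8) shows that $\bar E$ is at most a left derivative of the quadratic action. Thus $\bar E\le E_1^*$, which proves the limit. With $E_1^*\approx12.0$, the quartic threshold grows as about $29\,|\Omega|$.

It remains to show that $\mathcal G_E$ reduces to one soliton when $E$ is fixed and $|\Omega|$ is large. Starting again from Eq. (2), write $v=b^{-1}U(x,y,t/b^2)$ and $\mu=b^2(\kappa+1)$. This preserves $E$, and the steady-state equation becomes

$$
U=G_b|U|^2U,\qquad G_b=\left[b^2(h-1)+b^2D(-i\partial_t/b^2)+\mu\right]^{-1}.
$$

Let $\Pi$ project onto the fundamental mode of $h$. By the preceding argument, $G_b$ converges to $G_\infty=\Pi(\mu-\partial_t^2)^{-1}$ in norm from $H^{-3/4}$ to $H^{3/4}$, locally uniformly in $\mu>0$. Its $\mu$-derivative $-G_b^2$ converges likewise.

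The limiting problem is the one-dimensional cubic Schrödinger equation. Up to phase and time shifts, its only ground state is

$$
U_\mu=2\sqrt\mu\,e^{-r^2/2}\operatorname{sech}(\sqrt\mu\,t),
$$

with energy $8\pi\sqrt\mu$ and action $d_\infty=16\pi\mu^{3/2}/3$. Norm convergence gives $b^2d\to d_\infty$.

For a ground state $U$, the field $\tilde U=G_\infty|U|^2U$ differs from $U$ by $o(1)$ in $H^{3/4}$. Its limiting quadratic form is $\langle|U|^2U,\tilde U\rangle\to2d_\infty$, and $N[\tilde U]\to d_\infty$. The compactness property, applied in one dimension, shows that $U\to U_\mu$ in $H^{3/4}$ up to shifts.

Put $\mu_0=(E/8\pi)^2$. In the construction of $\mathcal G_E$ we may choose the endpoint $\mu_*=2\mu_0$, where the ground-state energies tend to $\sqrt2E$. Since $d$ is monotone, $b^2d\to d_\infty$ uniformly on $[0,\mu_*]$. The function $d_\infty-E\mu$ has its only minimum at $\mu_0$. Hence all pairs $(U,\mu)$ coming from $\mathcal G_E$ approach $(U_{\mu_0},\mu_0)$ up to shifts.

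Fix the shifts by minimizing $\|U-U_{\mu_0}\|$. Every such pair is then sent to $(0,E,0,0)$ by the map

$$
\Phi_b(U,\mu)=\left(U-G_b|U|^2U,\ \|U\|^2,\ \operatorname{Re}\langle iU_{\mu_0},U\rangle,\ \operatorname{Re}\langle\partial_tU_{\mu_0},U\rangle\right).
$$

Near $(U_{\mu_0},\mu_0)$ in $H^{3/4}\times\mathbb R$, the maps $\Phi_b$ converge in $C^1$ to $\Phi_\infty$. The derivative of $\Phi_\infty$ at this point is injective, because the only zero modes of the sech soliton are its phase and time shifts [22], and $d(8\pi\sqrt\mu)/d\mu\neq0$. Its first component is the identity plus a compact operator, so the derivative is also bounded below.

For large $b$, the map $\Phi_b$ is therefore injective on a fixed ball around this point. Thus $\mathcal G_E$ is the orbit of a single STS, which is stable by (C). This completes the proof of (D).

To summarize, stable ground-state bullets in GRIN waveguides exist at every energy below the ground-state existence threshold. At rest, quartic dispersion raises this threshold above the quadratic one, and eighth-order dispersion raises it further. The least upper bound over all orders is $\pi P_c/\gamma\approx26.75$. Moving pure quartic bullets can be stable at any energy, because detuning strengthens the dispersion at the bullet's own carrier frequency. In a real waveguide, this gain will be limited by the bandwidth over which Eq. (1) holds.

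The thresholds concern ground states only, and the stability proved here does not exclude collapse of inputs far from a soliton. The exact value of $E_2^*$ within our bounds, and uniqueness within $\mathcal G_E$ at rest, are not determined here.

---

[1] Y. Silberberg, Opt. Lett. **15**, 1282 (1990).

[2] Y. V. Kartashov, G. E. Astrakharchik, B. A. Malomed, and L. Torner, Nat. Rev. Phys. **1**, 185 (2019).

[3] S.-S. Yu, C.-H. Chien, Y. Lai, and J. Wang, Opt. Commun. **119**, 167 (1995); S. Raghavan and G. P. Agrawal, Opt. Commun. **180**, 377 (2000).

[4] P. Parra-Rivas, Y. Sun, and S. Wabnitz, arXiv:2304.09005.

[5] J. Bellazzini, N. Boussaïd, L. Jeanjean, and N. Visciglia, Commun. Math. Phys. **353**, 229 (2017).

[6] S. Jin and Y. Hong, arXiv:2107.05185; X. Zhong, arXiv:2610.14585.

[7] S. Maity, T. Das, A. P. Lara, A. Paul, and S. Roy, arXiv:2609.02374; A. Paul, A. P. Lara, G. P. Agrawal, and S. Roy, arXiv:2608.30732.

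[8] A. Blanco-Redondo *et al.*, Nat. Commun. **7**, 10427 (2016); A. F. J. Runge *et al.*, arXiv:2009.07424.

[9] J. Widjaja *et al.*, Phys. Rev. A **104**, 043526 (2021).

[10] P. Parra-Rivas, Y. Sun, F. Mangini, M. Ferraro, M. Zitelli, and S. Wabnitz, "Pure quartic three-dimensional spatiotemporal Kerr solitons," arXiv:2306.05968.

[11] J. Shatah, Commun. Math. Phys. **91**, 313 (1983). For fourth-order equations, see S. Levandosky, J. Dyn. Differ. Equ. **10**, 151 (1998).

[12] S. Dovetta, E. Serra, and P. Tilli, arXiv:2107.08655; C. De Coster, S. Dovetta, D. Galant, and E. Serra, arXiv:2411.10317. See also "On the mass of action ground states and applications," arXiv:2612.39237.

[13] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003), Secs. 3.3 and 3.7; N. Okazawa, T. Suzuki, and T. Yokota, Evol. Equ. Control Theory **1**, 337 (2012).

[14] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

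[15] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).

[16] A. Garsia, E. Rodemich, and H. Rumsey, J. Math. Mech. **18**, 805 (1969).

[17] H. Brezis and E. Lieb, Proc. Am. Math. Soc. **88**, 486 (1983).

[18] W. Beckner, Ann. Math. **102**, 159 (1975); Sh. M. Nasibov, Sov. Math. Dokl. **40**, 110 (1990).

[19] A. Gammal, L. Tomio, and T. Frederico, Phys. Rev. A **66**, 043619 (2002).

[20] H. J. Brascamp, E. H. Lieb, and J. M. Luttinger, J. Funct. Anal. **17**, 227 (1974).

[21] G. Fibich and G. Papanicolaou, SIAM J. Appl. Math. **60**, 183 (1999).

[22] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).
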